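\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LO}{\mathcal{LO}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}


\begin{document}

\title{On direct products of groups without isolated left-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a direct product may have an isolated left-ordering, and even a finitely generated positive cone, although the spaces of left-orderings of both factors are Cantor sets. This settles a question left open by Deroin, Navas and Rivas. One factor may be any polycyclic group with infinitely many left-orderings. The two factors may also be equal.
\end{abstract}

\section*{Introduction}

The set $\LO(G)$ of left-orderings of a countable group $G$ is a compact, metrizable, totally disconnected space \cite{sikora}. When it is non-empty, it is therefore a Cantor set unless some ordering is \textit{isolated}, that is, singled out by the signs of finitely many elements. An ordering is isolated, in particular, when its \textit{positive cone} $\{g\mid g\succ id\}$ is finitely generated as a semigroup. The classical examples of such cones are those of Dubrovina and Dubrovin on the braid groups \cite{dd}.

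Isolated orderings have been ruled out in many groups. There are none in the non-Abelian free groups $F_n$ \cite{mccleary}, nor in any non-trivial free product \cite{rivas-free}. Rivas proved that a group with finitely many Conradian orderings and infinitely many left-orderings has none \cite{rivas}. This applies to the Baumslag--Solitar groups
$$BS(1,\ell)=\langle a,t\mid tat^{-1}=a^{\ell}\rangle,\qquad \ell\geq 2.$$
Rivas and Tessera then showed that the space of left-orderings of a countable virtually solvable group is finite or a Cantor set \cite{rt}.

Direct products are less well understood. Mann and Rivas found an isolated ordering on $F_2\times\Z$ \cite{mr}. Malicet, Mann, Rivas and Triestino proved that, for $n\geq2$, the group $F_n\times \Z$ has one exactly when $n$ is even \cite{mmrt}. Su obtained finitely generated cones on $F_2\times \Z$ \cite{su1} and, recently, on $F_n\times\Z$ for all even $n$ \cite{su2}. In these examples the factor $\Z$ already has isolated orderings. Deroin, Navas and Rivas point out that they know no example in which neither factor does \cite[\S 2.2]{dnr}. This leaves the following question.

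\medskip

\noindent\textbf{Main Question:} If $\LO(G)$ and $\LO(H)$ are Cantor sets, must $\LO(G\times H)$ be a Cantor set?

\medskip

We answer it in the negative. Let $F_2=\langle x,y\rangle$ and $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For $r\geq 0$ put
$$G_r=(\Z^2)^r\rtimes F_2,$$
where $x$ acts by $T$ on each copy of $\Z^2$ and $y$ acts trivially.

\medskip

\noindent\textbf{Main Theorem:} \textit{In each of the following cases $\LO(G)$ and $\LO(H)$ are Cantor sets, while $G\times H$ has a finitely generated positive cone, hence an isolated left-ordering.}
\begin{enumerate}
\item[(1)] \textit{$G=F_n$ with $n\geq2$ even, and $H=BS(1,\ell)$ with $\ell\geq 2$.}
\item[(2)] \textit{$H$ is any polycyclic group with infinitely many left-orderings, and $G=G_{h-1}$, where $h$ is the Hirsch length of $H$.}
\item[(3)] \textit{$G=H=G_1$. In fact, every direct power $(G_1)^k$ with $k\geq 2$ has a finitely generated positive cone.}
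\end{enumerate}

All these groups are finitely presented. By \cite{rt}, the two factors of a counterexample cannot both be virtually solvable, but (2) shows that one of them can be $\Z^2$. It also shows that the center of a group with a finitely generated cone can have any finite rank.

Our starting point is the method of \cite{rivas}. There, an ordering is studied through the convex closure of an Abelian normal subgroup, and the non-Conradian orderings of $BS(1,\ell)$ are shown to be those which Smirnov \cite{smirnov} induced from the affine action. They are non-isolated because the base point can be moved. We follow this method to prove that the groups $G_r$ have no isolated orderings. We then use the same affine orderings in the opposite direction: in a product, the stabilizer of the base point is larger, and a suitable ordering on it keeps the base point from moving. The affine orderings of $BS(1,\ell)$ were used earlier by Antol\'in, Rivas and Su to build cones described by regular languages \cite{ars}.

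In \S\ref{s:prel} we collect known tools, among them Su's cone on $F_2\times\Z$. In \S\ref{s:bs} we show how to extend a finitely generated cone through an affine action, which gives case (1). Two more extension results are proved in \S\ref{s:tech}, and the groups $G_r$ are treated in \S\ref{s:cantor}. Cases (2) and (3) are deduced in \S\ref{s:proof}, and \S\ref{s:ex} describes the smallest examples.

\section{Preliminaries}\label{s:prel}

All groups are countable and all orderings are left-orderings. We call an ordering \textit{finitely generated} if its positive cone is a finitely generated semigroup. The reverse of such an ordering is again finitely generated. A subgroup is \textit{cofinal} if every element of the group lies between two of its elements, and an element is cofinal if the subgroup it generates is.

We will use two facts from \cite{rivas}. The first is that the restriction of an isolated ordering to a convex subgroup is isolated \cite[Corollary 1.5]{rivas}. The second is that, for a normal subgroup $N$ of an ordered group $\Gamma$, the \textit{convex closure}
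$$\widehat N=\{\gamma\in \Gamma\mid n_1\preceq\gamma\preceq n_2 \text{ for some } n_1,n_2\in N\}$$
is a convex subgroup. This is shown in \cite[\S 3.2]{rivas}, by an argument that uses only the normality of $N$.

\subsection{Orderings induced by actions}

Actions on $\R$ are always by increasing homeomorphisms. Suppose that $\Gamma$ acts on $\R$, and that $\preceq$ is an ordering of a subgroup containing the stabilizer of $0$. The \textit{induced ordering} of $\Gamma$ is the one with positive cone
$$\{\gamma\mid \gamma(0)>0\}\ \cup\ \{\gamma\mid \gamma(0)=0 \text{ and } \gamma\succ id\}.$$
An action is \textit{adapted} to an ordering of $\Gamma$ if $\gamma\succ id$ implies $\gamma(0)\geq0$. In this case $\gamma(0)<\gamma'(0)$ implies $\gamma\prec\gamma'$, and the stabilizer of $0$ is convex.

The next lemma is a relative version of McCleary's theorem, which is the case $N=\{id\}$. The proof is the usual perturbation argument for free groups; compare \cite{mccleary,navas,rivas-free}.

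\begin{lem}\label{l:free}
\textit{Let $N$ be a normal subgroup of $\Gamma$ such that $Q=\Gamma/N$ is a non-Abelian free group. If $\preceq$ is an isolated ordering of $\Gamma$, then $Q$ has finite rank and $N$ is cofinal.}
\end{lem}

\begin{proof}
Let $S$ be a finite set such that $\preceq$ is the only ordering for which all elements of $S$ are positive. Let $\overline S$ be its image in $Q$.

If $Q$ has infinite rank, some non-zero homomorphism $\phi:Q\to\Z$ vanishes on $\overline S$. Let $\Gamma$ act by translations through $\phi$, and then through $-\phi$. Together with $\preceq$, these actions induce two different orderings for which $S$ is positive, a contradiction.

Suppose now that $\widehat N\neq\Gamma$. Then $Q$ acts transitively on the totally ordered set $\Gamma/\widehat N$, preserving the order. This set has at least two points, so it has no largest point. Embed it in $\R$ in an increasing way, sending the coset $\widehat N$ to $0$, and write the action as $q\cdot \xi$. Note that $s\cdot0\geq0$ for $s\in\overline S$.

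Fix a basis of $Q$. Let $W_0$ consist of $id$ and all suffixes of the reduced words in $\overline S$. Let $g$ be a shortest word such that $\xi:=g\cdot 0$ exceeds every point of $W_0\cdot 0$, and let $W$ be the union of $W_0$ and the set of suffixes of $g$. Then $w\cdot0<\xi$ for all $w\in W\setminus\{g\}$. After inverting a basis element if necessary, the first letter $x_1$ of $g$ belongs to the basis. Let $x_2$ be another basis element. Neither $x_1g$ nor $x_2g$ belongs to $W$.

To each basis element $b$ attach the finite increasing map
$$w\cdot 0\mapsto bw\cdot 0\qquad (w\in W,\ bw\in W).$$
The maps attached to $x_1$ and $x_2$ remain increasing if we send $\xi$ to $\xi+1$ and $\xi+2$ respectively. They also remain increasing if we exchange these two values. Extending all the maps to homeomorphisms, we obtain two actions of $Q$ on $\R$. In both of them, each $w\in W$ sends $0$ to $w\cdot 0$, so $S$ is positive for both induced orderings of $\Gamma$. But $(x_1g)^{-1}x_2g$ moves $0$ in opposite directions in the two actions, so these orderings differ. This is again a contradiction.
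\end{proof}

\subsection{A finitely generated cone on $F_2\times\Z$}\label{s:E}

Let $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$, and put
$$\alpha=\sigma_1\sigma_2,\qquad \beta=\sigma_2^{-1},\qquad z=\alpha^3.$$
By \cite{dd}, the semigroup generated by $\alpha$ and $\beta$ is a positive cone of $B_3$.

Recall that $B_3$ is the group of all lifts to $\R$ of the elements of $PSL_2(\Z)$, acting on the projective line $\R/\Z$; see \cite[\S 10]{milnor} and \cite{navas-hecke}. We normalize this action so that $z(\xi)=\xi+1$ and the fixed point set of $\beta$ is $\Z$. The element $\beta$ projects to a parabolic generator of the stabilizer of a cusp, so the stabilizer of $0$ in $B_3$ is $\langle\beta\rangle$. Since $\alpha^3=z$, the element $\alpha$ moves every point to the right. Hence the action is adapted to the Dubrovina--Dubrovin ordering.

Let $\deg:B_3\to\Z$ be the homomorphism with $\deg\sigma_i=1$. Its kernel $F$ is free of rank two, and $\deg z=6$. We set
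$$E=\deg^{-1}(6\Z)=F\times\langle z\rangle,\qquad c=\beta^6,\qquad \kappa=cz\in F.$$
The stabilizer of $0$ in $E$ is $\langle c\rangle$. Let $P_E$ be the positive cone of the restricted ordering on $E$. Since $z^j(0)=\kappa^j(0)=j$, both $z$ and $\kappa$ are cofinal in $E$. The following is due to Su \cite{su1}; we include the short proof.

\begin{prop}\label{p:E}
\textit{The cone $P_E$ is generated by $c$ and the six elements $s_i=\beta^{i}\alpha\beta^{-i'}$, where $i,i'\in\{0,\ldots,5\}$ and $i'\equiv i-2 \pmod 6$.}
\end{prop}

\begin{proof}
The $s_i$ lie in $E$, and they are positive because $s_i(0)=\beta^i\alpha(0)>0$. Write an element of $P_E$ as $w_1\cdots w_n$ with $w_j\in\{\alpha,\beta\}$. Let $\tau_j\in\{id,\beta,\ldots,\beta^5\}$ represent the coset of $w_1\cdots w_j$ modulo $E$, so that $\tau_0=\tau_n=id$. Our element is the product of the elements $\tau_{j-1}w_j\tau_j^{-1}$, and each of these is $id$, $c$ or some $s_i$.
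\end{proof}

We also need a contraction property of this action.

\begin{lem}\label{l:contract}
\textit{Given $0<\eta<1$ and $\varepsilon>0$, there is $g\in[F,F]$ with $0<g(0)<g(\eta)<\varepsilon$.}
\end{lem}

\begin{proof}
The group $[F,F]$ is normal in $B_3$, is non-Abelian, and embeds in $PSL_2(\Z)$. Cusp stabilizers are cyclic, so there is $f\in[F,F]$ with $f(0)\notin\Z$. The function $\beta(\xi)-\xi$ has constant sign off $\Z$. Therefore $f\beta f^{-1}(\xi)-\beta(\xi)$ has opposite signs at $\xi=0$ and at $\xi=f(0)$. Thus $\beta^{-1}f\beta f^{-1}\in[F,F]$ moves some points to the right and others to the left. It is then a lift, having fixed points, of a hyperbolic element.

Any two points of the projective line can be sent into a given open arc by a large power of a parabolic element of $PSL_2(\Z)$. So, by conjugating and inverting, we find in $[F,F]$ such lifts with an attracting fixed point $p$ and a repelling fixed point $q$ in any given open interval of length less than $1$, in either order. Choose $h_1$ with $\eta<p_1<q_1<1$ and $h_2$ with $0<q_2<p_2<\min\{\eta,\varepsilon\}$. The basin of $p_1$ under $h_1$ is $(q_1-1,q_1)$, which contains $[0,\eta]$. The basin of $p_2$ under $h_2$ is $(q_2,q_2+1)$, which contains $p_1$. Take $g=h_2^jh_1^i$, first with $i$ large and then with $j$ large.
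\end{proof}

Fix an epimorphism $\chi:F\to\Z$ with $\chi(\kappa)=0$; one exists because $F/[F,F]\simeq\Z^2$. Any two epimorphisms $F_2\to\Z$ differ by an automorphism of $F_2$. We may therefore identify $F_2=\langle x,y\rangle$ with $F$ in such a way that $\chi(x)=1$ and $\chi(y)=0$. We also write $\chi$ for the composition $G_r\to F\to\Z$.

\section{On products with a Baumslag--Solitar factor}\label{s:bs}

Throughout this section $A$ is an Abelian group, with an automorphism $T$, an embedding $\theta:A\to\R$ satisfying $\theta\circ T=\lambda\theta$, and a finite set $B$ on which $\theta$ is positive. We consider two cases:
\begin{itemize}
\item[(i)] $A=\Z[1/\ell]$, $T$ is multiplication by $\lambda=\ell$, $\theta$ is the inclusion, and $B=\{1\}$.
\item[(ii)] $A=\Z^2$, $T$ is the matrix of the Introduction, $\theta(m_1,m_2)=\varphi m_1+m_2$ with $\varphi=\frac{1+\sqrt5}{2}$, $\lambda=\varphi^2$, and $B$ is the standard basis.
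\end{itemize}
In both cases the following holds.

\medskip

\noindent$(*)$ \textit{If $\theta(m)>0$, then for all large $n$ the element $T^n(m)$ is a sum of $N_n$ elements of $B$, where $N_n/n\to\infty$.}

\medskip

\noindent In case (i) this is clear. In case (ii) it follows from
$$T^n(m)=\frac{\lambda^n\theta(m)}{\varphi^2+1}\,(\varphi,1)+O(\lambda^{-n}).$$

Given a group $L$ and a homomorphism $\psi:L\to\Z$, let $A\rtimes_\psi L$ be the semidirect product in which $lml^{-1}=T^{\psi(l)}(m)$. Inside it we write $A$ multiplicatively. This group has an \textit{affine action}
$$ml:\ \xi\mapsto\lambda^{\psi(l)}\xi+\theta(m),$$
in which the stabilizer of $0$ is $L$.

\begin{prop}\label{p:affine}
\textit{Suppose that $L$ has a finitely generated ordering. Suppose also that there are commuting elements $u,v\in L$ such that $\psi(u)=1$, $\psi(v)=0$ and $v$ is cofinal. Then the ordering of $A\rtimes_\psi L$ induced by the affine action is finitely generated.}
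\end{prop}

\begin{proof}
We may assume $v\succ id$. The elements $bv^{-1}$, $b\in B$, move $0$ to the right, so they are positive. We show that, together with the positive cone of $L$, they generate the induced cone.

A positive element outside $L$ has the form $ml$ with $m\in A$, $\theta(m)>0$ and $l\in L$. Since $v$ is cofinal, there is $d\geq1$ such that $v^du$, $v^du^{-1}$ and $v^dl$ are all positive. By $(*)$, there is $n\geq 1$ such that
$$u^nmu^{-n}=b_1\cdots b_N,\qquad b_i\in B,\quad N\geq 2dn+d.$$
The element $v$ commutes with $u$ and with $A$. Hence
$$ml=(v^du^{-1})^n\;(b_1v^{-1})\cdots(b_Nv^{-1})\;v^{N-2dn-d}\;(v^du)^n\;(v^dl),$$
which is a product of the required form.
\end{proof}

\noindent\textbf{Proof of case (1) of the Main Theorem:} The spaces $\LO(F_n)$ and $\LO(BS(1,\ell))$ are Cantor sets by \cite{mccleary} and \cite[Theorem 2.4]{rivas}. For even $n\geq 2$, the group $L=F_n\times\langle t\rangle$ has a finitely generated ordering. This is Proposition \ref{p:E} for $n=2$, and the theorem of \cite{su2} in general. We may assume $t\succ id$.

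By Lemma \ref{l:free}, the element $t$ is cofinal. The subgroup $F_n$ is not convex, as it has no isolated ordering. So its convex closure contains $t^k$ for some $k\geq1$, and $t^k\preceq v$ for some $v\in F_n$. Since $t$ and $v$ commute, we get $t^{kj}\preceq v^j$ and $v^{-j}\preceq t^{-kj}$ for all $j\geq1$. Thus $v$ is cofinal.

Now apply Proposition \ref{p:affine} in case (i), with $\psi(F_n)=0$, $\psi(t)=1$ and $u=t$. The group $A\rtimes_\psi L$ is $F_n\times BS(1,\ell)$. \hfill$\square$

\section{The general case}

\subsection{Two technical propositions}\label{s:tech}

The first proposition places a cyclic quotient on top of an affine action.

\begin{prop}\label{p:top}
\textit{Let $H=H_0\rtimes\langle t\rangle$, with $t$ of infinite order. Suppose that $K=G\times H_0$ has a finitely generated ordering, and an adapted action in which two elements $m,u\in G$ act as
$$m(\xi)=\xi+\delta,\qquad u(\xi)=\lambda\xi,\qquad\text{with }\delta>0,\ \lambda>1.$$
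Then $G\times H$ has a finitely generated ordering for which $t$ is cofinal.}
\end{prop}

\begin{proof}
Let $P_K$ be the given cone. Order $G\times H=K\rtimes\langle t\rangle$ lexicographically, with positive cone $P_K\cup\bigcup_{n\geq1}t^nK$. Then $t$ is cofinal. It suffices to show that the coset $tK$ lies in the semigroup generated by $P_K$ and $tm^{-1}$.

Given $k\in K$ and $j\geq 1$, put $p=mu^j$ and $p'=mp^{-1}k$. We have
$$p(0)=\delta,\qquad p'(0)=\delta+\lambda^{-j}(k(0)-\delta).$$
So both $p$ and $p'$ belong to $P_K$ when $j$ is large. Since $p\in G$ commutes with $t$, we have $tk=p\,(tm^{-1})\,p'$.
\end{proof}

The second proposition uses the group $E=F\times\langle z\rangle$ of \S\ref{s:E}.

\begin{prop}\label{p:circle}
\textit{Let $\Gamma=K\rtimes E$ be a semidirect product in which $[F,F]$ centralizes $K$. If the subgroup $C=K\rtimes\langle c\rangle$ has a finitely generated ordering, then $\Gamma$ has a finitely generated ordering for which $z$ is cofinal.}
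\end{prop}

\begin{proof}
Reversing the ordering of $C$ if necessary, we assume that its positive cone $P_C$ contains $c$. Let $\Gamma$ act on $\R$ through its quotient $E$. The stabilizer of $0$ is $C$, and the induced ordering has positive cone
$$P=P_C\cup KE^+,\qquad\text{where } E^+=\{e\in E\mid e(0)>0\}.$$
This cone contains $P_E$, and $z$ is cofinal.

The group $C$ is finitely generated, so it is generated by $c$ and a finite symmetric set $S\subset K$. Then $K$ is generated as a semigroup by the elements $c^jkc^{-j}$, with $k\in S$ and $j\in \Z$. By Lemma \ref{l:contract}, there is $w\in[F,F]$ with $0<w(0)<1$. Let $\Sigma\subseteq P$ be the semigroup generated by $P_C$, $P_E$ and the finite set $wS$. It is finitely generated, and it contains $E^+$. To prove that $\Sigma=P$, we must show that the set
$$K_0=\{k\in K\mid kE^+\subseteq\Sigma\}$$
is all of $K$. This follows from the three claims below.

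In their proofs we fix $e\in E^+$. Using Lemma \ref{l:contract}, we choose $g\in[F,F]$ with
$$0<g(0)<gw(0)<e(0).$$
Thus $g$, $g^{-1}e$ and $(gw)^{-1}e$ belong to $E^+$, and both $g$ and $w$ centralize $K$.

\medskip

\noindent\underline{Claim 1:} $S\subseteq K_0$.

For $k\in S$ we have $ke=g\cdot(wk)\cdot(gw)^{-1}e\in\Sigma$.

\medskip

\noindent\underline{Claim 2:} $K_0$ is closed under products.

For $k,k'\in K_0$ we have $kk'e=(kg)\cdot(k'g^{-1}e)\in\Sigma$.

\medskip

\noindent\underline{Claim 3:} $K_0$ is invariant under conjugation by powers of $c$.

Since $c$ fixes $0$, the elements $gc^j$ and $c^{-j}g^{-1}e$ belong to $E^+$. Hence, for $k\in K_0$,
$$(c^jkc^{-j})\,e=(gc^j)\cdot\big(k\,c^{-j}g^{-1}e\big)\in\Sigma.\qedhere$$
\end{proof}

\subsection{The groups $G_r$ have no isolated left-orderings}\label{s:cantor}

The next lemma is an order-theoretic version of the construction of an affine action from a quasi-invariant measure, as in \cite{plante} and \cite[\S 2]{rivas}.

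\begin{lem}\label{l:affine}
\textit{Let $M$ be a non-trivial, free Abelian, normal subgroup of finite rank in an ordered group $\Gamma$, and suppose that $M$ is cofinal. Then there are a non-zero homomorphism $\theta:M\to\R$ and a homomorphism $\mu:\Gamma\to\R_{>0}$ such that
$$\theta(\gamma m\gamma^{-1})=\mu(\gamma)\,\theta(m).$$
If $\theta(M)$ is dense, then $\Gamma$ has an adapted action by affine maps in which each $m\in M$ is the translation by $\theta(m)$.}
\end{lem}

\begin{proof}
Apply H\"older's theorem to the quotient of $M$ by its maximal proper convex subgroup. This gives a non-zero, non-decreasing homomorphism $\theta:M\to\R$.

If $\theta(m)>0$, then $m$ is positive and cofinal in $M$, hence cofinal in $\Gamma$. Given $\gamma\in\Gamma$, choose $j$ with $m^j\preceq\gamma\prec m^{j+1}$. Then $m\gamma\succeq m^{j+1}\succ\gamma$, so $\theta(\gamma^{-1}m\gamma)\geq0$. The non-zero linear form $m\mapsto\theta(\gamma^{-1}m\gamma)$ is thus non-negative on the half-space $\{\theta>0\}$, so it is a positive multiple of $\theta$. This defines $\mu$.

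Assume that $\theta(M)$ is dense. Then
$$b(\gamma):=\sup\{\theta(m)\mid m\preceq\gamma\}=\inf\{\theta(m)\mid m\succeq\gamma\},$$
and this number is finite by cofinality. If $m\preceq\gamma$ and $m'\preceq\gamma'$, then
$$\gamma\gamma'\succeq\gamma m'=(\gamma m'\gamma^{-1})\gamma\succeq(\gamma m'\gamma^{-1})m.$$
Hence $b(\gamma\gamma')\geq\mu(\gamma)b(\gamma')+b(\gamma)$. The same computation with upper bounds gives the opposite inequality. Therefore $\gamma(\xi)=\mu(\gamma)\xi+b(\gamma)$ defines an action. It is adapted because $b$ is non-decreasing, and on $M$ we have $\mu=1$ and $b=\theta$.
\end{proof}

\begin{thm}\label{t:cantor}
\textit{For every $r\geq0$, the space $\LO(G_r)$ is a Cantor set.}
\end{thm}

\begin{proof}
The group $G_r$ is left-orderable, being an extension of left-orderable groups. Let $\Gamma\leq G_r$ be any subgroup whose projection $Q$ to $F$ contains a term of the derived series of $F$. We prove that $\Gamma$ has no isolated ordering, by induction on the rank of $M=\Gamma\cap(\Z^2)^r$. The theorem is the case $\Gamma=G_r$.

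Suppose that $\preceq$ is an isolated ordering of $\Gamma$. The group $Q\simeq\Gamma/M$ is free and non-Abelian. By Lemma \ref{l:free}, it has finite rank and $M$ is cofinal. In particular $M$ is non-trivial, which settles the case of rank zero.

A finitely generated subgroup of a free group that contains a non-trivial normal subgroup has finite index \cite[Chapter I, \S 3]{ls}. So $Q$ has finite index in $F$, and some $\gamma\in\Gamma$ has $\chi(\gamma)=k\geq1$. Take $\theta$ and $\mu$ as in Lemma \ref{l:affine}. The number $\mu(\gamma)$ is an eigenvalue of $T^k$, so it equals $\varphi^{\pm2k}$ and is irrational. As $\theta(M)$ is invariant under multiplication by $\mu(\gamma)$, it is dense. We thus obtain an adapted affine action of $\Gamma$.

Let $\Gamma_1$ be the stabilizer of $0$. It is convex, so it has an isolated ordering. It contains the second derived subgroup of $\Gamma$, so its projection to $F$ contains a term of the derived series of $F$. Finally, $\Gamma_1\cap(\Z^2)^r=\ker\theta$ has smaller rank than $M$. This contradicts the induction hypothesis.
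\end{proof}

\subsection{Proof of the Main Theorem}\label{s:proof}

Case (1) was proved in \S\ref{s:bs}. From now on $A=\Z^2$, as in case (ii) of that section. Note that $G_{j}=A\rtimes_\chi G_{j-1}$. More generally, $G_j\times H=A\rtimes_\chi(G_{j-1}\times H)$ for any group $H$, where $\chi$ is extended by zero on $H$.

\medskip

\noindent\textbf{Case (2).} The space $\LO(G_{h-1})$ is a Cantor set by Theorem \ref{t:cantor}, and $\LO(H)$ is a Cantor set by \cite[Theorem 1.1]{rt}.

Left-orderable solvable groups are locally indicable \cite{ck}, and subgroups of $H$ are finitely generated. So every non-trivial subgroup of $H$ maps onto $\Z$, and there is a subnormal series
$$\{id\}=H_0\lhd H_1\lhd\cdots\lhd H_h=H,\qquad H_j/H_{j-1}\simeq\Z.$$
We prove, by induction on $j\geq1$, that $G_{j-1}\times H_j$ has a finitely generated ordering with a cofinal element in $H_j$.

For $j=1$ the group is $E$, and we use Proposition \ref{p:E}. Suppose the statement holds for some $j<h$, and let $v\in H_j$ be cofinal. Apply Proposition \ref{p:affine} to $L=G_{j-1}\times H_j$, with $\psi=\chi$ and $u=x$. We obtain a finitely generated ordering of $G_j\times H_j$ to which the affine action is adapted. In this action, $x\in G_j$ is the homothety of ratio $\lambda>1$ fixing $0$, and an element of $B\subset G_j$ is a translation to the right. Proposition \ref{p:top} now gives the statement for $j+1$. Taking $j=h$ proves case (2).

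\medskip

\noindent\textbf{Case (3).} Write $G=G_1=A\rtimes_\chi F$. Its space of left-orderings is a Cantor set by Theorem \ref{t:cantor}. In the second factor of $G\times G$, write $G=N\rtimes\langle t\rangle$, where $N=\ker\chi$ and $\chi(t)=1$. Then
$$G\times G=(A\times N)\rtimes(F\times\langle t\rangle),$$
where $A$ and $F$ come from the first factor. Identify $F\times\langle t\rangle$ with $E$, sending $t$ to $z$. The subgroup $[F,F]$ centralizes $K=A\times N$. So does $\kappa$, because $\chi(\kappa)=0$. Hence $c=\kappa t^{-1}$ acts on $K$ as $t^{-1}$ does, and
$$K\rtimes\langle c\rangle\simeq A\times(N\rtimes\langle t\rangle)=\Z^2\times G_1.$$
This group has a finitely generated ordering, by case (2) with $H=\Z^2$. By Proposition \ref{p:circle}, so does $G\times G$.

Suppose finally that $G^k$ has a finitely generated ordering, and write $G^k=N\rtimes\langle t\rangle$ using any epimorphism onto $\Z$. Then $F\times G^k=N\rtimes E$, with $t$ in the role of $z$. Here $F$ centralizes $N$, and $N\rtimes\langle c\rangle\simeq G^k$. By Proposition \ref{p:circle}, the group $F\times G^k$ has a finitely generated ordering for which $t\in G^k$ is cofinal. Proposition \ref{p:affine}, with $u=x\in F$ and $v=t$, gives a finitely generated ordering of
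$$A\rtimes_\chi(F\times G^k)=G^{k+1}.$$
The Main Theorem follows by induction on $k$. \hfill$\square$

\subsection{An illustrative example}\label{s:ex}

Consider $\Gamma=F\times BS(1,\ell)$, and identify $F\times\langle t\rangle$ with $E$. In Proposition \ref{p:affine} we may take $u=t$ and $v=\kappa$. The eight elements
$$c,\ s_0,\ \ldots,\ s_5,\ a\kappa^{-1}$$
therefore generate a positive cone of $\Gamma$.

The restriction of this ordering to $BS(1,\ell)$ is the Smirnov ordering based at $0$ for which $t$ is positive. By \cite[Proposition 2.3]{rivas} and its proof, the latter is a limit of the orderings based at points $\varepsilon>0$. The same move is not a small perturbation in $\Gamma$. Indeed, $F$ acts trivially in the affine action, so at a base point $\varepsilon>0$ the element $t$ exceeds all of $F$. In our ordering, on the contrary, $t\prec\kappa$, since $t^{-1}\kappa=c$ is positive.

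A similar phenomenon occurs in $G_1\times\Z^2$. The cone built in \S\ref{s:proof} has ten generators, and the subgroups
$$\langle c\rangle\ \subset\ F\times\Z\ \subset\ G_1\times\Z\ \subset\ G_1\times\Z^2$$
are convex. Its restriction to the center $\Z^2$ is lexicographic, and in $\LO(\Z^2)$ this ordering is approximated by tilting the boundary line of its cone. In the product, the affine action of $G_1$ lies between the two central directions. By the proof of Proposition \ref{p:top}, once the ordering of $G_1\times\Z$ is fixed, a single inequality forces the second central generator to exceed all of $G_1\times\Z$. So no tilting is possible.

\end{document}
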